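\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lvdim}{lvdim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Linear systems with linear base locus and many points]{Linear systems with linear base locus and many points, and nef divisors on blow-ups of $(\PP^1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Linear systems, Fat points, Linear speciality, Nef cone, Seshadri constants}
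\subjclass[2020]{Primary: 14C20. Secondary: 14J70, 14M25.}

\begin{abstract}
Let $n\ge 8$ and blow up $(\PP^1)^n$ at any number of very general points. For a divisor with equal degrees and at most $(n-1)!/200$ distinct multiplicities, we prove that the coordinate lines and the top self-intersection are the only obstructions to nefness. We deduce that a family of linear systems in $\PP^n$, with a large linear base locus and arbitrarily many points, has asymptotically the dimension predicted by its linear cycles, up to the exact threshold at which it becomes empty.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial interpolation asks for the dimension of the linear system $\LL=\LL_{n,d}(m_1,\dots,m_s)$ of degree $d$ hypersurfaces in complex projective space $\PP^n$ having multiplicity at least $m_i$ at $s$ general points. Counting conditions gives the wrong answer as soon as a line joining two of the points is a multiple base curve of a non-empty system. Brambilla, Dumitrescu and Postinghel \cite[Definition 3.2]{BDP} correct the count by one term for each linear span of base points. Their \emph{linear virtual dimension} is
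\begin{equation}\label{lvdim}
\lvdim(\LL)=\sum_{I\subseteq\{1,\dots,s\}}(-1)^{|I|}\binom{n+k_I-|I|}{n}-1,
\end{equation}
where $k_I=\max\bigl(d-\sum_{i\in I}(d-m_i),0\bigr)$ and $\binom{x}{n}=0$ for $x<n$. It is also the value predicted by the Fr\"oberg--Iarrobino conjecture \cite{Chandler,Iarrobino}.

In \cite[Corollary 4.8, Theorem 5.3]{BDP} this prediction is confirmed for non-empty systems with $s\le n+2$, and in a range where $\sum m_i$ exceeds $nd$ by at most $n$. The case $s=n+3$ is settled in \cite{LPS}. The difficult situation is the one in which the points are so many that the predicted dimension is nearly used up. In the plane this is the territory of the conjectures of Nagata and of Segre, Harbourne, Gimigliano and Hirschowitz.

Following Mukai \cite{Mukai} and Laface and Moraga \cite{LM}, the linear cycles spanned by $n$ of the points can be removed all at once by passing to $Y=(\PP^1)^n$. Let $H$ be the class of multidegree $(1,\dots,1)$, so that $H^n=n!$. Let $Y_r$ be the blow-up of $Y$ at $r$ very general points, with exceptional divisors $E_1,\dots,E_r$. If $D=aH-\sum m_iE_i$ is nef, then
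\begin{equation}\label{obvious}
0\le m_i\le a\quad\text{for all } i,\qquad\qquad \sum_{i=1}^r m_i^n\le n!\,a^n .
\end{equation}
The first conditions come from lines in $E_i$ and from the coordinate lines through the points. The last one says that $D^n\ge0$.

\begin{question}\label{question}
For $n$ large, do the conditions \eqref{obvious} imply that $D$ is nef, for every $r$?
\end{question}

For $n=2$ they do not, because of $(-1)$-curves. For equal multiplicities and $r$ large the answer is affirmative, by OpenAI's proof of Nagata's conjecture and its extension to all dimensions \cite{OAI1,OAI2}. In the explicit form given by Ito \cite[Theorem 1.1]{Ito26}, see also \cite{LU}, that result applies to $(Y,H)$ when $r\ge 2^nn!$, that is, when the common multiplicity is at most $a/2$. Our main result covers the whole range $m_i\le a$ and allows a very large number of different multiplicities.

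\begin{theorem}\label{main}
Let $n\ge8$ and $r\ge1$. Let $a>0$ and $m_1,\dots,m_r$ be real numbers, and assume that the non-zero $m_i$ take at most $(n-1)!/200$ distinct values. Then $aH-\sum m_iE_i$ is nef on $Y_r$ if and only if \eqref{obvious} holds.
\end{theorem}

Nothing is assumed about how often each value occurs. In particular Question \ref{question} has an affirmative answer for all integral divisors with $a\le(n-1)!/200$.

In $\PP^n$, Theorem \ref{main} determines the volume and the pseudoeffective threshold of a family of linear systems with many points, and both agree with \eqref{lvdim} (Corollary \ref{systems}). It also gives the multipoint Seshadri constants of $(Y,H)$ for every $r$ (Corollary \ref{seshadri}). We do not obtain a full answer to Question \ref{question}, nor a classification of special systems in $\PP^n$. Section \ref{final} says what is missing.

The proof uses two ideas from \cite{OAI1,OAI2}, explained in \cite{Tevelev,Ito26}. Theta functions degenerate to the monomials of a sheared simplex, and a suitable shear lets one change a side of the simplex by compression. There one side is changed at a time, and each change requires a side at least twice as long as the multiplicity. We add one step, a change of fibre coordinate with a single pole on the elliptic curve (Lemma \ref{pole}). It shortens a side only slightly, and the position of the pole is a new parameter. With $n-2$ poles all $n-1$ shears become independent. A slice of the simplex can then be fitted to any group of points of equal multiplicity, even to a single point.

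The paper is organized as follows. Section \ref{dictionary} relates linear systems in $\PP^n$ and in $Y$. Section \ref{bodies} collects the operations on convex bodies that we use. Section \ref{cones} shows that a long simplex can be given an arbitrary shear. Section \ref{proof} contains the proof of Theorem \ref{main} and its consequences, and Section \ref{final} discusses open problems.

\section{The linear base locus and the passage to $(\PP^1)^n$}\label{dictionary}

\begin{lemma}\label{translate}
Let $n\ge3$. Let $a\ge1$, $d$ and $m_1,\dots,m_r$ be integers with $(n-1)a\le d\le na$ and $0\le m_i\le a$. Put
\[
\LL=\LL_{n,d}\bigl((d-a)^n,m_1,\dots,m_r\bigr),\qquad m_0=na-d,
\]
and let $D=aH-\sum_{i=0}^r m_iE_i$ on the blow-up of $Y$ at $r+1$ general points. Then $\dim(\LL)=h^0(D)-1$ and $\lvdim(\LL)=\chi(D)-1$.
\end{lemma}

\begin{proof}
Place the first $n$ points at infinity on the coordinate axes of $\CC^n$. Then $\LL$ is given by the polynomials of degree at most $a$ in each variable, of total degree at most $d$, and with multiplicities $m_1,\dots,m_r$ at general points. On $Y$ the bound on the total degree means multiplicity at least $m_0$ at $(\infty,\dots,\infty)$. Since $Y$ is homogeneous, the first equality follows.

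Each base point of $\LL$ has multiplicity at most $d-a$, and each of the last $r$ has multiplicity at most $a$. So $k_I=0$ whenever $|I|\ge2$ and $I$ contains one of the last $r$ points. By inclusion and exclusion, the terms of \eqref{lvdim} with $I\subseteq\{1,\dots,n\}$ count the monomials of total degree at most $d$ and partial degrees at most $a$. There are $(a+1)^n-\binom{n+m_0-1}{n}$ of these. Hence
\[
\lvdim(\LL)+1=(a+1)^n-\sum_{i=0}^r\binom{n+m_i-1}{n}=\chi(D).\qedhere
\]
\end{proof}

By \cite[Lemma 2.1]{BDP}, the span of any $j\le n-2$ of the first $n$ points lies in the base locus of $\LL$ with multiplicity at least $d-ja$. So these systems are in general far from having the classical expected dimension.

\section{Convex bodies and multiple points}\label{bodies}

The tools of this section are known; see \cite{Dumnicki,Ito13,OAI2,Ito26}. We prove them in the form needed for unequal multiplicities.

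\subsection{Notation and basic operations}

Let $m=(m_1,\dots,m_r)$ be a list of positive real numbers. We call $|m|=\sum m_i^n$ its \emph{volume}. Let $V$ be a finite-dimensional space of holomorphic functions on a connected complex manifold of dimension $n$. For $t\in\NN$ let $\rho_t(V,m)$ be the largest rank of the map
\[
V\longrightarrow\bigoplus_{i=1}^r\mathcal O_{q_i}/\mathfrak m_{q_i}^{\lceil tm_i\rceil}
\]
as $q_1,\dots,q_r$ range over distinct points. The maximum is attained on a dense open set of configurations. It is therefore unchanged if we restrict $V$ to a connected open subset. The target has dimension $|m|t^n/n!+O(t^{n-1})$.

\begin{definition}
For a convex body $P\subset\RR^n$, let $V_t(P)$ be the space of functions on $(\CC^*)^n$ spanned by the monomials with exponent in $tP\cap\ZZ^n$. We say that $P$ \emph{carries} $m$ if
\[
\rho_t(V_t(P),m)=|m|t^n/n!+o(t^n).
\]
We write $P\succeq Q$ if $P$ carries every list that $Q$ carries.
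\end{definition}

Adding or removing $O(t^{n-1})$ functions does not affect this property. It is therefore invariant under $\mathrm{GL}_n(\ZZ)$ and under real translations of $P$. It passes from a list to its sublists. The standard simplex with sides of length $\mu$ carries the list $(\mu)$.

\begin{lemma}[Initial terms]\label{initial}
Let $V$ consist of functions on $U\times\Delta$, where $\Delta$ is a disc about $0$ with coordinate $u$. Let $\ini(V)$ be the space of functions on $U\times\CC$ spanned by the lowest order terms $g(z)u^k$ of the non-zero elements of $V$. Then $\rho_t(V,m)\ge\rho_t(\ini(V),m)$.
\end{lemma}

\begin{proof}
Choose $F_l\in V$ whose lowest order terms $g_l(z)u^{k_l}$ form a basis of $\ini(V)$. As $\varepsilon\to0$, the functions $\varepsilon^{-k_l}F_l(z,\varepsilon u)$ converge locally uniformly to $g_l(z)u^{k_l}$. A non-zero minor of the matrix of jets of the limits stays non-zero for small $\varepsilon$.
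\end{proof}

The next lemma is a form of Dumnicki's cutting method \cite{Dumnicki}.

\begin{lemma}[Cutting]\label{cut}
Suppose that a hyperplane cuts $P$ into convex bodies $P'$ and $P''$, which carry $m'$ and $m''$ respectively. Then $P$ carries the concatenation of $m'$ and $m''$.
\end{lemma}

\begin{proof}
Let the hyperplane be $\ell=c$, where $\ell(\alpha)=\sum\ell_j\alpha_j$ and $\ell\le c$ on $P'$. Fix $t$ and discard the $O(t^{n-1})$ exponents with $\ell(\alpha)=tc$. Choose configurations of maximal rank for the two pieces.

Write jets in the coordinates $\log x_j$. The entry of the jet matrix in column $\alpha$ and row $(q,\beta)$ is then $\alpha^\beta q^\alpha$. Multiply the points of the second configuration by $(\varepsilon^{-\ell_1},\dots,\varepsilon^{-\ell_n})$, with $\varepsilon>0$. Multiply their rows by $\varepsilon^{tc}$, and multiply each column with $\ell(\alpha)>tc$ by $\varepsilon^{\ell(\alpha)-tc}$. As $\varepsilon\to0$ the matrix tends to the block diagonal matrix formed by the two chosen jet matrices. So its rank is at least the sum of their ranks.
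\end{proof}

To \emph{compress} $P$ in a coordinate direction is to slide every chord of $P$ parallel to that direction until the coordinate vanishes at its lower end.

\begin{lemma}[Compression]\label{compress}
If $Q$ is a compression of $P$, then $P\succeq Q$.
\end{lemma}

\begin{proof}
Let $x$ be the variable of the chosen direction. The space $V_t(P)$ is a direct sum of spaces $z^\alpha x^c\langle1,x,\dots,x^{\nu-1}\rangle$, where $z$ denotes the other variables and $\nu$ differs by at most one from the length of the corresponding chord of $tP$. With $u=x-1$, the initial terms of this summand span $z^\alpha\langle1,u,\dots,u^{\nu-1}\rangle$. Apply Lemma \ref{initial}.
\end{proof}

\subsection{Simplices}

Let $e_0,\dots,e_{n-1}$ be the standard basis of $\RR^n$. For $b>0$, $h\in\RR_{>0}^{n-1}$ and $s\in\RR^{n-1}$, put
\[
S(b;h;s)=\operatorname{conv}\bigl(0,\ be_0,\ s_1e_0+h_1e_1,\ \dots,\ s_{n-1}e_0+h_{n-1}e_{n-1}\bigr),
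\]
and $S(b;h)=S(b;h;0)$. We call $b$ the \emph{base}, the $h_j$ the \emph{heights}, $s$ the \emph{shear}, and $bh_1\cdots h_{n-1}$ the \emph{volume}. This is $n!$ times the Euclidean volume. We use three elementary facts.
\begin{enumerate}
\item[(S1)] Adding an integer multiple of $h_j$ to $s_j$ changes the simplex by an element of $\mathrm{GL}_n(\ZZ)$.
\item[(S2)] Compression in the direction $e_0$ gives $S(b;h;s)\succeq S(b;h)$.
\item[(S3)] For $0<\beta<b$, the hyperplane through $\beta e_0$ and the last $n-1$ vertices cuts $S(b;h;s)$ into $S(\beta;h;s)$ and a translate of a simplex $S(b-\beta;h;s')$.
\end{enumerate}

\begin{lemma}\label{stretch}
If $s_j\ge b$, then $S(b;h;s)\succeq S(s_j;h';s')$, where $h'_j=bh_j/s_j$ and $s'_j=b$, while $h'_i=h_i$ and $s'_i=s_i$ for $i\ne j$.
\end{lemma}

\begin{proof}
Compress in the direction $e_j$. The triangle with vertices $(0,0)$, $(b,0)$, $(s_j,h_j)$ becomes the triangle with vertices $(0,0)$, $(s_j,0)$, $(b,bh_j/s_j)$. Every slice of the simplex parallel to $\langle e_0,e_j\rangle$ is a scaled copy of the first triangle, translated along $e_0$. It becomes the corresponding copy of the second.
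\end{proof}

\begin{lemma}\label{fit}
Let $k\ge1$ be an integer, let $0<\mu\le\min_j h_j$, and let $\beta h_1\cdots h_{n-1}=k\mu^n$. Then there is a shear $s$ such that $S(\beta;h;s)$ carries the list consisting of $k$ copies of $\mu$.
\end{lemma}

\begin{proof}
Take $s_j=\beta h_1\cdots h_j/\mu^j$, so that $\beta\le s_1\le\dots\le s_{n-1}=k\mu$. Apply Lemma \ref{stretch} for $j=1,\dots,n-1$ in turn. The $j$-th step changes the base to $s_j$ and the $j$-th height to $\mu$. By (S3) and (S2), the final simplex can be cut into $k$ pieces, each of which compresses to the standard simplex of side $\mu$. Conclude by Lemma \ref{cut}.
\end{proof}

The simplex in the following lemma appears in the work of Fulger and Lozovanu \cite{FL} on infinitesimal Newton--Okounkov bodies of products of curves.

\begin{lemma}\label{cube}
We have $[0,1]^n\succeq S(n;1,2,\dots,n-1)$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$ be general linear forms in the coordinates $x_1,\dots,x_n$, and let $Z_j=\{z_1=\dots=z_{j-1}=0\}$. Any $n-j+1$ of the $x_i$ are linearly independent on $Z_j$.

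For $|I|=j$, the forms $x_i$ with $i\notin I$ cut out a line in $Z_j$. On this line $\prod_{i\in I}x_i$ is the only squarefree monomial of degree $j$ that does not vanish. So these $\binom nj$ monomials are linearly independent on $Z_j$. The forms of degree $j$ on $Z_j$ make up a space of dimension $\binom nj$. Hence there is a multilinear form $f_j$ with $f_j\equiv z_j^j$ modulo $(z_1,\dots,z_{j-1})$.

For $\alpha\in\NN^n$ write $\alpha_j=jq_j+r_j$ with $0\le r_j<j$. The polynomial $\prod f_j^{q_j}z_j^{r_j}$ has degree at most $\sum\alpha_j/j+n^2$ in each $x_i$. Taking its lowest order term in $z_1$, then in $z_2$, and so on, gives $z^\alpha$. After $n$ applications of Lemma \ref{initial}, the space $V_t([0,1]^n)$ is thus replaced by a space containing all $z^\alpha$ with $\sum\alpha_j/j\le t-n^2$.
\end{proof}

\section{Cones over elliptic curves}\label{cones}

\subsection{Construction and notation}

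A \emph{cone datum} with base $b$ and heights $h$ is a finite list $c=(c_i)$ of real linear forms in $(t,k)\in\RR\times\RR^{n-1}$ such that
\[
\sum_i c_i(t,k)=b\,\lambda(t,k),\qquad\text{where}\quad\lambda(t,k)=t-\sum_{j=1}^{n-1}\frac{k_j}{h_j}.
\]
Given an elliptic curve $C$ and distinct points $p_i\in C$, one for each form, put
\[
B(t,k)=\sum_i\lfloor c_i(t,k)\rfloor\,p_i,\qquad
A_t(c)=\bigoplus_{k\in\NN^{n-1}}H^0\bigl(C,B(t,k)\bigr)\,y^k .
\]
This is a space of rational functions on $C\times\CC^{n-1}$, with $O(t^{n-1})$ non-zero summands. Let $\rho_t(c,m)$ be the maximum of $\rho_t(A_t(c),m)$ over all choices of $C$ and of the points $p_i$. We say that $c$ \emph{carries} $m$ if $\rho_t(c,m)=|m|t^n/n!+o(t^n)$, and we extend the relation $\succeq$ accordingly. All implied constants below are independent of $C$ and of the $p_i$.

\subsection{The shearing proposition}

\begin{proposition}\label{shear}
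Let $n\ge3$, $b\ge2n$, $h_1=1$ and $h_j\le4$ for all $j$. Fix an index $e$ with $2\le e\le n-1$. Then there are $b'$ and $h'$ such that
\[
S(b;h)\succeq S(b';h';s)\qquad\text{for every } s\in\RR^{n-1}.
\]
The two simplices have the same volume, $h'_1=1$, $h'_j\le h_j$ for all $j$, and
\[
\frac1{h'_e}\le\frac2{h_e}+\frac5{4n},\qquad\qquad \frac1{h'_j}\le\frac1{h_j}+\frac1{4n}\quad(j\ne e).
\]
\end{proposition}

\subsection{Proof of the proposition}

We split the proof into three lemmas. The first passes from a simplex to a cone, the second adds a marked point, and the third returns to a simplex.

\begin{lemma}\label{cover}
Let $M\ge3$ be an odd integer with $M\ge2b/h_e$. Let $c$ be the cone datum with a single form, with base $Mh_e$, with $e$-th height $b/M$, and with the other heights equal to $h_j$. Then $S(b;h)\succeq c$.
\end{lemma}

\begin{proof}
Write $C$ as $w^2=g(x)$, with $g$ a cubic and with the marked point $p$ at infinity. Let $x,y_1,\dots,y_{n-1}$ be the variables of $V_t(S(b;h))$ and put
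\[
u=y_e^2-x^{M-3}g(x).
\]
The plane curve $u=0$ is birational to $C$ through $y_e=x^{(M-3)/2}w$. Near a general point of it, $x$ and $u$ are local coordinates of the plane. On $C$ the functions $x$ and $y_e$ have poles only at $p$, of orders $2$ and $M$.

Let $k\in\NN^{n-1}$ and $\tau=t-Mk_e/b-\sum_{j\ne e}k_j/h_j$, so that the form of $c$ takes the value $Mh_e\tau$. Since $2/h_e\le M/b$, we have
\[
x^iy_e^{\,l}\,u^{k_e}\prod_{j\ne e}y_j^{k_j}\in V_t(S(b;h))\qquad\text{if } i,l\ge0\text{ and }\frac ib+\frac l{h_e}\le\tau .
\]
Every integer $v\ge2M$ can be written as $2i+Ml$ with $0\le i<M$ and $l\ge0$. This pair satisfies the displayed inequality when $v\le Mh_e(\tau-M/b)$. The functions $x^iy_e^{\,l}$ so obtained have distinct pole orders on $C$. They span a subspace of bounded codimension in $H^0(C,\lfloor Mh_e\tau\rfloor p)$.

Thus the initial terms with respect to $u$ span a space containing a subspace of $A_t(c)$ of codimension $O(t^{n-1})$, with $u$ in place of $y_e$. Apply Lemma \ref{initial}.
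\end{proof}

\begin{lemma}\label{pole}
Let $c$ be a cone datum with $N$ forms, base $b$ and heights $h$, and assume $b/h_j\ge N$. Let $c'$ be obtained from $c$ by adding the form
\[
h_j\lambda(t,k)-\Bigl(1+\frac{h_j}b\Bigr)k_j .
\]
Then $c\succeq c'$. The datum $c'$ has base $b+h_j$, its $j$-th height satisfies $1/h'_j=1/h_j+1/b$, and its other heights are unchanged. In particular the product of the base and the heights is unchanged.
\end{lemma}

\begin{proof}
The forms of $c'$ add up to $(b+h_j)(\lambda-k_j/b)$. This gives the base and the heights.

Fix $C$, the points $p_i$, and a further point $p$. Let $-\gamma_i$ be the coefficient of $k_j$ in $c_i$ and put $\Gamma=\sum\lfloor\gamma_i\rfloor p_i$. Since $\sum\gamma_i=b/h_j\ge N$, we have $\deg\Gamma\ge1$. By Riemann--Roch there is a function $f\in H^0(C,\Gamma+p)$ with a simple pole at $p$. We take initial terms with respect to $u=y_j-f$.

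Fix $t$ and the exponents $k_l$ with $l\ne j$, and omit them from the notation. Write $k=k_j$ and $y=y_j$. Note that $B(k+l)+l\,\Gamma\le B(k)$ for all integers $l\ge0$. Let $i\ge0$ and $g\in H^0(C,B(k+i)-kp)$. Then $gf^l\in H^0(C,B(k+i-l))$ for $0\le l\le k$. By the binomial formula,
\[
g\,y^i(y-f)^k\in A_t(c).
\]
The initial term of this function is $gf^iu^k$, and $gf^i\in H^0(C,B(k)+(i-k)p)$.

For $i=0$ the coefficients $gf^i$ fill $H^0(C,B(k)-kp)$. If $\deg B(k+i)-k\ge2$, we can choose $g$ of order exactly $k$ at $p$, and then $gf^i$ has order exactly $k-i$ at $p$. Now $\deg B(k+i)\ge b\lambda-ib/h_j-N$, where $\lambda$ is evaluated at the exponent $k$. So this choice is possible for all $i$ with
\[
0\le i\le I:=\Bigl\lfloor\frac{h_j}b\,(b\lambda-k-N-2)\Bigr\rfloor .
\]
If $I\ge0$, it follows by induction on $i$ that
\[
H^0\bigl(C,B(k)+(I-k)p\bigr)\,u^k\subseteq\ini(A_t(c)).
\]
The number $I-k$ is at most the value of the new form, and the difference is bounded. So this space has bounded codimension in the corresponding summand of $A_t(c')$. If $I<0$, then $\lambda-k/b$ is bounded above, and that summand has bounded dimension.

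Hence $\ini(A_t(c))$ contains a subspace of $A_t(c')$ of codimension $O(t^{n-1})$. Apply Lemma \ref{initial}.
\end{proof}

The next lemma is the theta function degeneration of \cite{OAI1}, with several marked points.

\begin{lemma}\label{theta}
Let $c$ be a cone datum with base $b$ and heights $h$, and choose real numbers $0<\xi_i<1$. Let $-\sigma_j$ be the coefficient of $k_j$ in $\varphi=\sum\xi_ic_i$. Then $c\succeq S(b;h;s)$, where $s_j=b-h_j\sigma_j$.
\end{lemma}

\begin{proof}
For real $0<q<1$ let $C=\CC^*/q^{\ZZ}$. Let $p_i$ be the class of $\zeta_iq^{\xi_i}$, where the $\zeta_i$ are distinct complex numbers of modulus one. The function
\[
\theta(z)=\prod_{l\ge0}(1-q^lz)(1-q^{l+1}/z)
\]
has simple zeros along $q^\ZZ$ and satisfies $\theta(z/q)=-(z/q)\theta(z)$.

Consider a divisor $B=\sum\nu_ip_i$ of degree $\nu>0$, and put $\psi=\sum\nu_i\xi_i$. The function $\Theta(x)=\prod\theta(\zeta_iq^{\xi_i}/x)^{\nu_i}$ satisfies
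\[
\Theta(qx)=\kappa\,x^{-\nu}\Theta(x),\qquad\text{with } |\kappa|=q^{\psi-\nu}.
\]
It tends to $1$ locally uniformly on $\CC^*$ as $q\to0$.

Let $\alpha$ be an integer with $\psi-\nu<\alpha<\psi$. Define $\vartheta_\alpha=\sum_{l\in\ZZ}a_lx^{\alpha+l\nu}$ by $a_0=1$ and $a_{l+1}=\kappa^{-1}q^{\alpha+l\nu}a_l$. Then
\[
|a_l|=q^{\,l\delta+\nu l(l-1)/2},\qquad\text{where }\delta=\alpha-\psi+\nu\in(0,\nu).
\]
The exponent is positive for $l\ne0$ and grows quadratically. So the series converges, and it tends to $x^\alpha$ locally uniformly as $q\to0$. It satisfies the same functional equation as $\Theta$. Hence $\vartheta_\alpha/\Theta$ is an element of $H^0(C,B)$ which tends to $x^\alpha$.

Fix $t$ and apply this to all the divisors $B(t,k)$ of positive degree. Up to $O(t^{n-1})$ exceptions, the limits $x^\alpha y^k$ are the monomials of $V_t(P)$, where
\[
P=\{(\alpha,k):\ k\ge0,\ \ \varphi(1,k)-b\lambda(1,k)\le\alpha\le\varphi(1,k)\}.
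\]
For small $q$, finitely many given distinct points of $(\CC^*)^n$ have distinct images in $C\times\CC^{n-1}$, and a non-zero minor of the limiting jet matrix stays non-zero. Therefore $\rho_t(c,m)\ge\rho_t(V_t(P),m)-O(t^{n-1})$. Finally, $P$ is a translate of $S(b;h;s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shear}]
Let $M$ be the least odd integer with $M\ge2b/h_e$. Then $M\ge n\ge3$. Lemma \ref{cover} gives a cone datum with one form $c_1$, base $b_1=Mh_e\ge4n$, and heights $g_j$. Here $g_j=h_j$ for $j\ne e$, and
\[
\frac2{h_e}\le\frac1{g_e}=\frac Mb\le\frac2{h_e}+\frac1n .
\]

Apply Lemma \ref{pole} in the directions $i=2,\dots,n-1$, in this order. Let $b_i\ge b_1$ be the base just before the step in direction $i$. The hypothesis of the lemma holds, because $b_i/g_i\ge n$ and there are fewer than $n$ forms. The final heights are $h'_1=1$ and $1/h'_i=1/g_i+1/b_i$ for $i\ge2$. They satisfy the stated bounds, and the volume is preserved at every step. Let $b'$ be the final base.

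The forms of the final datum are
\begin{align*}
c_1&=b_1\Bigl(t-\sum_j\frac{k_j}{g_j}\Bigr),\\
c_i&=g_i\Bigl(t-\sum_j\frac{k_j}{g_j}-\sum_{2\le j<i}\frac{k_j}{b_j}\Bigr)-\Bigl(1+\frac{g_i}{b_i}\Bigr)k_i\qquad(2\le i\le n-1).
\end{align*}
Put $\Xi=b_1\xi_1+\sum_{i\ge2}g_i\xi_i$. In the notation of Lemma \ref{theta}, we have $\sigma_1=\Xi$ and
\[
\sigma_j=\frac\Xi{g_j}+\Bigl(1+\frac{g_j}{b_j}\Bigr)\xi_j+\frac1{b_j}\sum_{i>j}g_i\xi_i\qquad(j\ge2).
\]
By (S1) it is enough to show that $\sigma$ takes every value modulo $\ZZ^{n-1}$.

The open interval $(\sum_{i\ge2}g_i,\ b_1)$ has length at least $4n-4(n-2)=8$. Choose $\Xi$ in it so that $\sigma_1$ has the required class. Next choose $\xi_{n-1},\dots,\xi_2\in(0,1)$, in this order, so that $\sigma_{n-1},\dots,\sigma_2$ have the required classes. This is possible because the coefficient of $\xi_j$ in $\sigma_j$ exceeds one. Finally, $\xi_1=(\Xi-\sum_{i\ge2}g_i\xi_i)/b_1$ lies in $(0,1)$ by the choice of $\Xi$.
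\end{proof}

\section{Linear systems with arbitrarily many points}\label{proof}

Throughout this section $n\ge8$. We put $\eta=1+1/n$ and $w=92n$.

\subsection{Proof of the main theorem}

\begin{lemma}\label{long}
There is a simplex $S(b;h)$ of volume $n!$ such that $[0,1]^n\succeq S(b;h)$ and
\[
h_1=1,\quad h_3=3,\quad h_4=4,\qquad \eta\le h_j\le2\ \text{ for } j\ne1,3,4,\qquad \prod_jh_j\le46 .
\]
\end{lemma}

\begin{proof}
Let $M\ge b/h_j$ be an integer. By (S1), Lemma \ref{stretch} with $s_j=Mh_j$, and (S2), we may replace the pair $(b,h_j)$ by $(Mh_j,b/M)$.

Start from the simplex of Lemma \ref{cube}. Make this replacement for $j=n-1,n-2,\dots,5$ and then for $j=2$, each time with $M=\lfloor b/\eta\rfloor$, where $b\ge n$ is the current base. The new height lies between $\eta$ and $\eta/(1-\eta/b)<2$. In particular $M\ge b/h_j$, as required.

The base at least doubles at each step with $j\ge5$. So the sum of $1/b$ over all steps is at most $2/n$. The product of the final heights is therefore at most
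\[
\frac{12\,\eta^{n}}{1-2\eta/n}\le\frac{12\cdot2.72}{1-9/32}<46 .\qedhere
\]
\end{proof}

Call a list \emph{constant} if all its entries are equal.

\begin{lemma}\label{pair}
Let $h$ be as in Lemma \ref{long}. Let $m'$ and $m''$ be constant lists with entries at most $1$, where $|m'|\ge w$ and $m''$ may be empty. If $S(\beta;h)$ has volume $|m'|+|m''|$, then it carries the concatenation of $m'$ and $m''$.
\end{lemma}

\begin{proof}
A simplex of volume at least $w$, whose heights are at most the $h_j$, has base at least $w/46=2n$. So Proposition \ref{shear} applies to it if its first height is $1$. We use the proposition at most twice, once with $e=3$ and once with $e=4$. The first height remains equal to $1$. The reciprocals of the third, the fourth and the remaining heights stay below
\[
\frac23+\frac3{2n},\qquad\frac12+\frac7{4n},\qquad\frac n{n+1}+\frac1{2n}
\]
respectively. Hence all heights remain at least $1$.

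Suppose that $m''$ is not empty. The proposition with $e=3$ gives $S(\beta;h)\succeq S(\beta';h';s)$ for every $s$. By (S3), cut off a piece $S(\beta'';h';s)$ of volume $|m''|$. By Lemma \ref{fit} we can choose $s$ so that this piece carries $m''$. By (S2), the other piece compresses to a simplex of volume $|m'|$ with heights $h'$ and zero shear. If $m''$ is empty, we take $S(\beta;h)$ itself as this last simplex.

Apply the proposition to it with $e=4$, and choose the shear given by Lemma \ref{fit}. This shows that it carries $m'$. Conclude by Lemma \ref{cut}.
\end{proof}

\begin{proposition}\label{carry}
Let $m$ be a list with entries in $(0,1]$, taking at most $(n-1)!/200$ values, and with $|m|\le n!$. Then $[0,1]^n$ carries $m$.
\end{proposition}

\begin{proof}
After appending a constant list with entries at most $1$, we may assume $|m|=n!$. Since $n\ge8$, the number $g$ of values is now at most $(n-1)!/185$. Hence
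\[
g(2w+1)\le n! .
\]
Group the entries by value. Call a group \emph{heavy} if its volume is at least $w$, and \emph{light} otherwise.

Each entry has volume at most $1$. From a heavy group of volume $v$, remove blocks of volume in $[w,w+1)$ until less than $w$ is left, and add what is left to the last block. This splits the group into at least $(v-w)/(w+1)$ constant lists, each of volume at least $w$. The total number of blocks is thus at least $(n!-gw)/(w+1)\ge g$. So we can attach each light group to a different block.

By (S3), cut the simplex of Lemma \ref{long} into one piece for each block. We give each piece the volume of its block plus that of the attached light group, if there is one. Now apply (S2), Lemma \ref{pair} and Lemma \ref{cut}.
\end{proof}

To pass to nefness we use a theorem of de Fernex, K\"uronya and Lazarsfeld \cite{dFKL}. For a rational divisor $D$ on a projective variety of dimension $n$, put $\widehat h^i(D)=\limsup n!\,h^i(tD)/t^n$, over sufficiently divisible $t$. Their theorem says that $D$ is ample if, for some very ample $A$, we have $\widehat h^i(D-\varepsilon A)=0$ for all $i>0$ and all sufficiently small rational $\varepsilon\ge0$.

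\begin{proof}[Proof of Theorem \ref{main}]
We have seen that \eqref{obvious} is necessary. For the converse we may assume $a=1$. We may also assume that all $m_i>0$, since pull-backs of nef classes are nef. At very general points, the evaluation maps of the spaces $H^0(Y,tH)=V_t([0,1]^n)$ have their largest possible rank, for all $t$ and all integer multiplicities.

Let $\mu_i$ be rational numbers with $0<\mu_i<m_i$, and let $D_\mu=H-\sum\mu_iE_i$. For $t$ sufficiently divisible, $H^i(tD_\mu)=0$ for $i\ge2$, and $H^1(tD_\mu)$ is the cokernel of the evaluation map for the multiplicities $t\mu_i$. This is a quotient of the cokernel for the multiplicities $\lceil tm_i\rceil$, which has dimension $o(t^n)$ by Proposition \ref{carry}. So $\widehat h^i(D_\mu)=0$ for all $i>0$.

Choose $c$ so that $A=cH-\sum E_i$ is very ample. For small rational $\varepsilon\ge0$, the divisor $D_\mu-\varepsilon A$ is a positive multiple of some $D_{\mu'}$ with $0<\mu'_i<m_i$. Hence $D_\mu$ is ample by \cite{dFKL}. Letting $\mu$ tend to $m$, we see that $H-\sum m_iE_i$ is nef.
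\end{proof}

\subsection{Consequences}

We write $t\LL$ for the system obtained from $\LL$ by multiplying the degree and all multiplicities by $t$.

\begin{corollary}\label{systems}
Let $\LL=\LL_{n,d}((d-a)^n,m_1,\dots,m_r)$ and $m_0=na-d$ be as in Lemma \ref{translate}. Assume that the non-zero numbers among $m_0,\dots,m_r$ take at most $(n-1)!/200$ values, and put $\delta=n!\,a^n-\sum_{i=0}^rm_i^n$.
\begin{enumerate}
\item[(i)] If $\delta<0$, then $t\LL$ is empty for every $t\ge1$.
\item[(ii)] If $\delta\ge0$, then $\dim(t\LL)=\delta t^n/n!+O(t^{n-1})$.
\item[(iii)] If $\delta>0$ and $m_i<a$ for $0\le i\le r$, then $\dim(t\LL)=\lvdim(t\LL)$ for all large $t$.
\item[(iv)] If $m_i\le a-n+3$ for $0\le i\le r$, and $\sum_{m_i>0}(m_i+n-1)^n<n!\,(a+2)^n$, then $\dim(\LL)=\lvdim(\LL)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For each fixed $t$ the dimension is the same at general and at very general points. By Lemma \ref{translate} we may work with $D=aH-\sum m_iE_i$, omitting the points of multiplicity zero.

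(i) Choose $0<\theta<1$ such that $D_\theta=\theta D+(1-\theta)aH$ has top self-intersection zero. By Theorem \ref{main} it is nef, so it is not big. If a multiple of $D$ were effective, $D_\theta$ would be big.

(ii) The divisor $D$ is nef, and asymptotic Riemann--Roch applies.

(iii) For some $\theta>1$ the numbers $\theta m_i$ still satisfy \eqref{obvious}. By the proof of Theorem \ref{main}, $D$ is ample. Apply Serre vanishing.

(iv) The divisor $D-K=(a+2)H-\sum(m_i+n-1)E_i$ is nef by Theorem \ref{main}, and it has positive top self-intersection. Apply Kawamata--Viehweg vanishing.
\end{proof}

\begin{corollary}\label{seshadri}
For every $r\ge1$, the Seshadri constant of $H$ at $r$ very general points of $Y$ is $\min\{1,(n!/r)^{1/n}\}$. The nef cone of $Y_r$ is not polyhedral when $r>n!$.
\end{corollary}

\begin{proof}
The first statement is the case of equal multiplicities. For the second, consider the classes $H-\mu(E_1+\dots+E_{r-1})-\mu'E_r$. Near the point $\mu=\mu'=(n!/r)^{1/n}<1$, the nef ones are bounded by the strictly convex curve $(r-1)\mu^n+\mu'^n=n!$.
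\end{proof}

\begin{example}
Let $\LL=\LL_{8,80}(70^8,9^r)$, so that $a=10$ and $m_0=0$. The lines joining the first eight points are base curves of multiplicity at least $60$. We have
\[
93665\cdot9^8<8!\cdot10^8<93666\cdot9^8 .
\]
For $r\le93665$, all large multiples of $\LL$ are non-empty and have dimension \eqref{lvdim}. For $r\ge93666$, all multiples are empty. The hypothesis of \cite[Theorem 5.3]{BDP} holds for $\LL$ only when $r\le9$.
\end{example}

\section{Concluding remarks and future directions}\label{final}

\subsection{The number of distinct multiplicities}

We have not removed the bound on the number of values, so Question \ref{question} remains open. The bound comes from Lemma \ref{pair}, where each light group needs its own block of equal multiplicities, of volume at least $92n$.

For arbitrary multiplicities Theorem \ref{main} still gives an approximate answer. Let $G=\lfloor(n-1)!/200\rfloor$ and assume \eqref{obvious}. If each $m_i$ is rounded down to an integer multiple of $a/G$, the resulting class is nef. So any failure of Question \ref{question} disappears after each multiplicity is lowered by less than $a/G$.

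The question has a symplectic analogue for balls in a ball of real dimension at least six. There, the volume and Gromov's two-ball inequality are known to be the only obstructions \cite{OAI3}.

\subsection{The Fr\"oberg--Iarrobino conjecture}

Corollary \ref{systems} shows that, in the family it covers, no non-linear subvariety contributes to the leading term of the dimension. It does not compute $\dim(\LL)$ for a fixed system lying between the ranges of (i) and (iv). The errors of order $t^{n-1}$ allowed in Sections \ref{bodies} and \ref{cones} would have to be eliminated for that.

The equality of the first $n$ multiplicities is used in Lemma \ref{cube}, to replace the polytope of the toric part of the system by a single simplex. Suppose that the polytope of another system with at most $n+1$ points could be replaced by a simplex of the same volume, with a long base and heights as in Lemma \ref{long}. Then the proof of Proposition \ref{carry} would apply to it as well.

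\end{document}
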